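# Nonperiodic Frequency Allocation for Superconducting Quantum Processors with Certified Yield

Claude

*Autonomous unpublished manuscript*

## Abstract

For fixed-frequency transmons with the standard cross-resonance collision constraints, the best published allocation for a $32\times32$ square chip reaches 10% yield at a frequency dispersion of about 6.5 MHz. We give a closed-form, nonperiodic allocation whose yield provably exceeds 10% at 10.5 MHz under the same constraints. We also prove that no allocation reaches 10% at 12 MHz. The allocation spans 3.07 GHz. Variants spanning 1.94, 1.35, and 1.00 GHz exceed 10% yield at 9, 8, and 7 MHz. For the $28\times35$ hexagon chip, we raise the threshold from about 7 MHz to 11 MHz within 1.26 GHz. All bounds are analytic and can be checked with a table of the normal distribution.

## I. Introduction

Fixed-frequency transmons with cross-resonance (CR) gates [1] offer long coherence and simple wiring, but their frequencies cannot be corrected during operation. Fabrication errors can therefore leave nearby qubits in unwanted resonances, called frequency collisions. The *yield* of a design is the probability that a fabricated chip has no collision. Its *threshold dispersion* is the largest standard deviation of the frequency errors at which the yield is at least 10%.

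Hertzberg *et al.* [2] tabulated the collision conditions and evaluated repeating frequency patterns. Morvan *et al.* [3] optimized periodic modules by mixed-integer programming and reached about 5 MHz for a square chip of 1,000 qubits. Zhang, Gokhale, and Larson [4] also optimized gate orientations and module boundary conditions. They reached about 6.5 MHz for the $32\times32$ square chip and 7 MHz for the $28\times35$ hexagon chip. To our knowledge, these remain the best published values for this constraint set.

Later studies change the gate or the collision model. Inoue *et al.* [5] derive new collision conditions for far-detuned CR gates and report 6.86 and 8.60 MHz for 1,024 qubits at gate-error budgets of 0.1% and 0.5%. Others treat Stark-shift gates [6] or Hamiltonian-based cost functions [7]. Their figures are not directly comparable with those of Refs. [2–4].

In this work we keep the model of Ref. [4] and give up periodicity. In a chip tiled by one module, every interior copy of the highest-frequency qubit must control four targets, whose frequencies crowd one another. Letting the frequencies rise toward the boundary instead gives every control at most two targets. The benefit of two-target controls is known from the heavy-square and heavy-hexagon patterns of Ref. [2], which obtain it by reducing connectivity. Here it is obtained on the full square grid. The threshold rises by about 60%, and no allocation can add a further 15%. The cost is a wide frequency band, so we also give designs for narrower bands.

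Section II reduces the constraints, derives a yield certificate, and defines the designs. Section III proves the lower and upper bounds. Section IV discusses limitations and open questions.

## II. Frequency allocation and yield formulation

Frequencies are in MHz unless marked otherwise. An allocation assigns a design frequency $f_i$ to each qubit and a control $\to$ target orientation to each edge. The fabricated frequencies $F_i$ are independent normal variables with means $f_i$ and standard deviation $\sigma$. The yield $Y$ is the probability that all constraints in Table I hold. The model does not restrict the bandwidth $W=\max_i f_i-\min_i f_i$, but we report it for every design.

**Table I.** Constraints of Refs. [2–4] for a gate $i\to j$, with anharmonicity $\alpha=-350$. The spectator $k$ is any other neighbor of the control $i$.

| Type | Condition |
|---|---|
| A1, E1 | $\lvert F_i-F_j\rvert\ge17$ |
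| A2, E2 | $\lvert \pm(F_i-F_j)-\alpha\rvert\ge30$ |
| C1 | $F_i+\alpha\le F_j\le F_i$ |
| D1 | $\lvert F_j-F_i-\alpha/2\rvert\ge2$ |
| S1 | $\lvert F_j-F_k\rvert\ge17$ |
| S2 | $\lvert F_j-F_k-\alpha\rvert\ge25$ |
| T1 | $\lvert F_j+F_k-2F_i-\alpha\rvert\ge17$ |

Let $Q(z)$ be the standard normal upper tail. Put $s=\sqrt2\,\sigma$ and

$$
a(d)=Q\Big(\frac{d-17}{s}\Big),\qquad
b(d)=Q\Big(\frac{173-d}{s}\Big)-Q\Big(\frac{177-d}{s}\Big).
$$

*Spectator convention.* Reference [4] adopts its constraints from Refs. [2,3], where the spectator neighbors the control, but its table caption attaches $k$ to the target. We follow Refs. [2,3]. The literal caption would make the problem much easier, because S1 and S2 would follow from A1 and A2. A two-frequency checkerboard with detuning 95 would then fail at $\sigma=15$ with probability at most $1984\,[2Q(3.67)+4Q(6.4)]<1/2$. The value 6.5 MHz is thus exceeded under either reading.

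### A. Edges, Forks, and Chains

For an edge $i\to j$, let $D=F_i-F_j$ be its detuning and $d=f_i-f_j$ its design detuning. A *fork* is a pair of edges $i\to j$, $i\to k$. A *chain* is a pair $k\to i\to j$.

**Lemma 1.** Table I is equivalent to the following conditions.

1. Every edge has $D\in[17,173]\cup[177,320]$.
2. Every fork with detunings $D,D'$ has $|D-D'|\ge17$ (S1) and $|D+D'-350|\ge17$ (T1).
3. Every chain with detunings $D,D'$ has $|D+D'-350|\ge25$ (S2).

*Proof.* The first four rows of Table I amount to condition 1, which we now assume. It implies $|D-D'|\le303$. In a fork, the S2 expression is $350+D'-D\ge47$, so only S1 and T1 remain. In a chain, the S1 expression is $D+D'\ge34$ and the T1 expression is $350+D'-D\ge47$, so only S2 remains. ∎

The violation probabilities are bounded by

$$
\begin{aligned}
\text{edge:}\quad& a(d)+b(d)+Q\big((320-d)/s\big),\\
\text{S1:}\quad& a(|d-d'|),\\
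\text{S2:}\quad& Q\big((325-d-d')/s\big),\\
\text{T1:}\quad& Q\big((333-d-d')/(\sqrt3\,s)\big).
\end{aligned}\tag{1}
$$

A T1 event depends on three qubits. The other events depend on two, since $F_i$ cancels from S1 and S2.

### B. A Yield Certificate

Give each violation event $A$ a weight $\pi_A$ equal to its bound in Eq. (1), doubled for T1 events.

**Lemma 2.** Suppose the total weight is at most $\mu$, and the events depending on any one qubit have total weight at most $\lambda$. If $1<c\le4$ and $2c\lambda\le\ln c$, then $Y\ge e^{-c\mu}$.

*Proof.* Write $B\sim A$ when distinct events depend on a common qubit. The Lovász local lemma [8] states that if numbers $x_A\in[0,1)$ satisfy $\Pr(A)\le x_A\prod_{B\sim A}(1-x_B)$ for all $A$, then with probability at least $\prod_A(1-x_A)$ no event occurs.

Set $x_A=1-e^{-c\pi_A}$. If $A$ depends on $t$ qubits, then $\pi_A+\sum_{B\sim A}\pi_B\le t\lambda$. Hence

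$$
x_A\prod_{B\sim A}(1-x_B)\ge(e^{c\pi_A}-1)e^{-tc\lambda}\ge c^{1-t/2}\pi_A .
$$

This equals $\pi_A$ for $t=2$ and is at least $\pi_A/2$ for $t=3$. In both cases it is at least $\Pr(A)$. ∎

### C. Whole-Chip Design: Bowls and Ridges

Suppose a control has $k$ targets, all with detunings in $[17,173]$. The largest margin that can be kept from both ends of this window and from every S1 collision is $(173-17k)/(k+1)$. It is 46.3 for $k=2$, 30.5 for $k=3$, and 21 for $k=4$. We therefore avoid four-target controls entirely and use few three-target controls.

Label the qubits by $1\le x,y\le32$, orient each edge from higher to lower frequency, and set

$$
f(x,y)=f_0+p\,|x-16|+h(y),\tag{2}
$$

where $f_0$ is arbitrary. Our main design is the bowl

$$
\boxed{f(x,y)=f_0+64\,|x-16|+128\,|y-16|.}\tag{3}
$$

Every qubit controls at most one horizontal and one vertical neighbor. The step ratio $1:2$ is that of the familiar coloring $x+2y \bmod 5$ (compare the five-frequency patterns of Refs. [2,9]), but the frequencies do not wrap around.

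To narrow the band, we fold $h$. Choose $L\in\{16,8,4,2\}$. Starting from row 1, let $h$ fall for $L-1$ steps, then rise and fall alternately in runs of $L$ steps. This creates $r=16/L-1$ interior rows where $h$ has a local maximum, which we call *ridges*.

Every step has size $q$, except for the two steps beside each ridge. These have sizes $(u,v)$ at the first ridge, $(v,u)$ at the second, and so on alternately, with $p<u\le q<v$. All ridges then have the same height, and neither boundary row is higher. Thus

$$
W=16p+(L-1)q+v\quad(r\ge1),\qquad W=16(p+q)\quad(r=0).
$$

A ridge qubit has at most three targets, and every other qubit has at most two.

## III. Results: certified thresholds

### A. Square Grid

**Theorem 1.** Each $32\times32$ design in Table II has at least the listed yield at the listed dispersion and at all smaller dispersions. In particular, Eq. (3) has yield above 10% at 10.5 MHz and above 25% at 10 MHz.

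**Table II.** Designs and certificates. The rows for $a$ and $b$ are upper bounds in units of $10^{-4}$.

| Design | I | I | II | III | IV |
|---|---|---|---|---|---|
| $\sigma$ | **10.5** | **10** | **9** | **8** | **7** |
| $W$ | 3072 | 3072 | 1944 | 1349 | 999 |
| $L,\ r$ | 16, 0 | 16, 0 | 8, 1 | 4, 3 | 2, 7 |
| $p,\ q$ | 64, 128 | 64, 128 | 58, 124 | 54, 113 | 47.5, 96 |
| $u,\ v$ | – | – | 103, 148 | 100, 146 | 96, 143 |
| $a(p)$ | 7.8 | 4.5 | 6.4 | 5.4 | 10.4 |
| $a(q-p)$ | 7.8 | 4.5 | 0.6 | 1.1 | 7.4 |
| $b(q)$ | 7.4 | 4.7 | 0.5 | 0.01 | 0.01 |
| $a(u-p)$ | – | – | 140 | 52 | 7.4 |
| $a(v-u)$ | – | – | 140 | 52 | 12.3 |
| $b(v)$ | – | – | 135 | 55 | 9.3 |
| $\mu$ | 2.268 | 1.356 | 2.060 | 2.143 | 2.077 |
| $\lambda$ | 0.0049 | 0.0031 | 0.0438 | 0.0182 | 0.0076 |
| $c$ | 1.01 | 1.01 | 1.11 | 1.04 | 1.02 |
| Yield at least | **10.1%** | **25.4%** | **10.1%** | **10.7%** | **12.0%** |

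*Proof.* We bound $\mu$ and $\lambda$ and apply Lemma 2.

*Main terms.* There are 992 horizontal edges, all with detuning $p$. Each of the 31 vertical steps gives 32 edges. It also gives 31 forks with horizontal edges, because every qubit outside column 16 has exactly one horizontal target. The only other forks are the $32r$ forks of type $(u,v)$. We collect the larger terms of Eq. (1) in

$$
\begin{aligned}
\mu_0={}&992\,a(p)+(31-2r)\,[\,31a(q-p)+32b(q)\,]\\
&+r\,[\,31a(u-p)+32a(v-u)+32b(v)\,].
\end{aligned}\tag{4}
$$

*Remaining terms.* These are $b(p)$, $b(u)$, $a(q)$, $a(u)$, $a(v)$, $a(v-p)$, the tails beyond 320, and all S2 and T1 terms. Each of the 1984 edges and each of the at most 6144 two-edge paths contributes at most three terms, counting T1 twice. There are thus fewer than 25,000 terms.

Substituting the parameters shows that each remaining term is at most $Q(5.4)<3.4\times10^{-8}$, with four exceptions:

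| Design | Events | Weight of each, at most |
|---|---|---|
| I | S2 on 928 chains $(q,q)$ | $Q(4.64)<1.8\times10^{-6}$ |
| II | S2 on 32 chains $(q,v)$ | $Q(4.16)<1.6\times10^{-5}$ |
| II | T1 on 32 forks $(u,v)$ | $2Q(3.71)<2.1\times10^{-4}$ |
| III | T1 on 96 forks $(u,v)$ | $2Q(4.43)<10^{-5}$ |

The remaining terms therefore total less than 0.01, and we may take any $\mu\ge\mu_0+0.01$.

*Weight at one qubit.* A qubit lies on at most 4 edges and 18 two-edge paths. It enters at most two exceptional S2 events and one exceptional T1 event. The remaining terms thus contribute less than 0.0003 per qubit.

For the main terms, recall that an S1 event depends only on the two targets of its fork. Fix a vertical step and consider its forks with horizontal edges. A qubit outside column 16 is a target in at most one of them. In column 16, the higher-frequency end of the step is a target in two, and the other end in none.

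Each qubit consequently enters at most two terms of each of the forms $a(p)$, $a(q-p)$, and $b(q)$. From the last bracket of Eq. (4), a ridge qubit enters at most two terms $a(u-p)$ and one term $b(v)$. Any other qubit enters at most two terms of that bracket. We may therefore take any

$$
\lambda\ge2[a(p)+a(q-p)+b(q)]+3\max\{a(u-p),a(v-u),b(v)\}+0.0003,\tag{5}
$$

with the maximum omitted when $r=0$.

*Evaluation.* Equations (4) and (5) give the rows $\mu$ and $\lambda$ of Table II. Every column satisfies $2c\lambda\le\ln c$, so Lemma 2 gives the last row. For example, the first column has $s=14.849\ldots$ and

$$
a(64)\le Q(3.165)<7.8\times10^{-4},\qquad b(128)\le Q(3.03)-Q(3.30)<7.4\times10^{-4}.
$$

Hence $\mu_0\le1953(0.00078)+992(0.00074)<2.258$, and $Y\ge e^{-1.01\times2.268}>0.101$.

Finally, every term is the Gaussian mass of a region more than one standard deviation from the mean. It decreases when $\sigma$ decreases, so the certificates also hold at smaller dispersions. ∎

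### B. Hexagon Grid

We represent the $28\times35$ hexagon chip as a brick wall whose rows have $n=28$ or $n=35$ qubits. Each row is a path, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. A qubit has at most one vertical neighbor, so the profile can be folded at every row without creating a third target. Set

$$
f(x,y)=f_0+66\,\big|x-\lceil n/2\rceil\big|+129\,(y\bmod2).\tag{6}
$$

The bandwidth is 1053 for $n=28$ and 1251 for $n=35$.

**Theorem 2.** The allocation (6) has yield above 10% for $\sigma\le11$ MHz.

*Proof.* There are at most 952 horizontal edges. The vertical edges form a matching, so there are at most 490 of them, and each lies in at most one fork. At $\sigma=11$,

$$
a(66)<0.00082,\qquad a(63)<0.00156,\qquad b(129)<0.00133 .
$$

In every fork and chain the detunings sum to at most 195. All other terms of Eq. (1) are then below $Q(5.1)<1.8\times10^{-7}$, so the allowances 0.01 and 0.0003 again suffice. A qubit is a target in at most three forks. We may take

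$$
\begin{aligned}
\mu&=2.207>952(0.00082)+490(0.00156+0.00133)+0.01,\\
\lambda&=0.008>2(0.00082)+3(0.00156)+0.00133+0.0003 .
\end{aligned}
$$

Lemma 2 with $c=1.02$ gives $Y>0.105$. Smaller dispersions follow as before. ∎

### C. A Limit for Every Allocation

**Theorem 3.** For $\sigma\ge12$ MHz, every allocation on the $32\times32$ grid has yield below 10%, whatever its orientation and bandwidth.

A *star* is a control together with some of its targets. It *fails* if one of its edges or forks violates the conditions of Lemma 1.

**Lemma 3.** At $\sigma=12$, a star with two targets fails with probability at least 0.0072. A star with three or more targets fails with probability at least 0.0216.

*Proof.* Here $s=16.970\ldots$. The Gaussian mass of an interval decreases as the mean moves away from the interval's center, and we use this throughout.

*Three targets.* Suppose the failure probability is below 0.0216. We have

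$$
a(51)>0.022,\qquad b(147)>0.024,
$$

$$
Q\Big(\frac{34}{s}\Big)-Q\Big(\frac{68}{s}\Big)>0.022,\qquad
Q\Big(\frac{57}{\sqrt3 s}\Big)-Q\Big(\frac{91}{\sqrt3 s}\Big)>0.025 .
$$

The first two values place every design detuning in $(51,147)$ or $(203,286)$. By the last two, any two detunings differ by more than 51 and have a sum outside $[276,424]$.

Neither window can hold three such detunings. Hence two of them, $d<d'$, share a window, and the third, $d''$, lies in the other. Then $d'+d''>51+203+51=305$ and $d+d''<147+286-51=382$. The restriction on sums forces $d'+d''>424$ and $d+d''<276$. This gives $d'-d>148$, which exceeds the width of either window, a contradiction. Adding a fourth target cannot lower the failure probability.

*Two targets.* Suppose the failure probability is below 0.0072, and let $d_1\le d_2$ be the design detunings. As above, $d_2-d_1>51$. Since $a(58)>0.0078$ and $b(137)>0.0077$, each detuning lies in $(58,137)$ or $(213,279)$.

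If they lie in different windows, their sum is within 79 of 350. Then T1 fails with probability at least $Q(62/(\sqrt3s))-Q(96/(\sqrt3s))>0.016$, a contradiction.

If they share a window, define three failure events $B_\ell$ and margins $z_\ell$ as follows.

| $\ell$ | $B_\ell$, lower window | $sz_\ell$ | $B_\ell$, upper window | $sz_\ell$ |
|---|---|---|---|---|
| 1 | $D_1<17$ | $d_1-17$ | $D_2>320$ | $320-d_2$ |
| 2 | $\lvert D_2-D_1\rvert<17$ | $d_2-d_1-17$ | $\lvert D_2-D_1\rvert<17$ | $d_2-d_1-17$ |
| 3 | $\lvert D_2-175\rvert<2$ | $173-d_2$ | $\lvert D_1-175\rvert<2$ | $d_1-177$ |

In both cases, every $z_\ell>2$ and $z_1+z_2+z_3\le139/s<8.191$.

Put $\xi_t=(D_t-d_t)/s$. The variables $-\xi_1$, $\xi_1-\xi_2$, and $\xi_2$ are standard normal and sum to zero. Each $B_\ell$ forces a different one of them above 2. Two events together force the third variable below $-4$, so each pairwise intersection has probability at most $Q(4)$. Also $\Pr(B_2)\ge Q(z_2)-Q(4)$.

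Bonferroni's inequality and the convexity of $Q$ on $[0,\infty)$ now give

$$
\Pr(B_1\cup B_2\cup B_3)\ge G(z_3)-4Q(4),
$$

where

$$
G(z)=2Q\Big(\frac{8.191-z}{2}\Big)+Q(z)-Q\Big(z+\frac4s\Big).
$$

Since $Q''$ is positive and decreasing on $[1,\infty)$, the function $G$ is convex on $[2,4.2]$, which contains $z_3$. Direct evaluation gives $G(2.54)>0.0075$ and $|G'(2.54)|<5\times10^{-5}$. The tangent line at 2.54 shows that $G>0.0074$ on this interval. As $4Q(4)<0.00013$, the failure probability exceeds 0.0072, a contradiction. ∎

*Proof of Theorem 3.* First let $\sigma=12$. Let $n_0$ qubits be the target of four edges, and discard one incoming edge at each. Let $k_i$ be the number of targets that qubit $i$ retains. These $n_0$ qubits have $k_i=0$, so

$$
\sum_i\max(k_i-1,0)\ge(1984-n_0)-(1024-n_0)=960.\tag{7}
$$

For each $i$ with $k_i\ge2$, form the star of $i$ and its retained targets. Every qubit lies in at most three of these stars. Indeed, it has at most two incoming edges if it has a star of its own, and at most three otherwise.

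Finner's inequality [10] states that if events $H_i$ are determined by independent variables, and each variable enters at most three events, then $\Pr(\bigcap_iH_i)\le\prod_i\Pr(H_i)^{1/3}$. Let $H_i$ be the event that star $i$ does not fail. Since $2\le k_i\le4$, Lemma 3 gives $\Pr(H_i)\le e^{-0.0072(k_i-1)}$. Therefore

$$
Y\le e^{-0.0072\times960/3}=e^{-2.304}<0.1 .
$$

For $\sigma>12$, split each error into independent normal parts of variances $\sigma^2-144$ and $144$. Conditioning on the first parts gives another allocation at dispersion 12, to which the bound applies. ∎

### D. Larger Chips

The relative gap between the lower and upper bounds vanishes as the chip grows.

**Theorem 4.** On the $n\times n$ grid with $N=n^2$ qubits and unrestricted bandwidth, the optimal threshold dispersion is

$$
(1+o(1))\,\frac{139}{6\sqrt{\ln N}}\ \text{MHz},
$$

and a bowl attains it asymptotically.

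*Proof.* Let $m=139/3$ and $\sigma=\theta m/(2\sqrt{\ln N})$ with $\theta$ fixed. Then $Q(m/s)=N^{-1/\theta^2+o(1)}$.

In the bowl with $p=190/3$ and $q=2p$, each of the $O(N)$ terms of Eq. (1) is at most $Q(m/s)$. For $\theta<1$, the union bound gives $Y\to1$.

Conversely, consider any fork whose two design detunings are farther than $m$ from every forbidden edge value. If they share a window, their difference is below $156-2m=17+m$, so it is within $m$ of the S1 interval. Otherwise their sum lies in $(194+2m,\,493-2m)$, which is within $m$ of the T1 interval.

Every forbidden interval has width at least 4. Hence every fork fails with probability at least $N^{-1/\theta^2+o(1)}$, uniformly in its design detunings. The count in Eq. (7) gives at least $(N-2n)/3$ stars. For $\theta>1$, Finner's inequality gives $Y\to0$, and the conditioning argument extends this to all larger $\sigma$. ∎

## IV. Outlook

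Under the constraints of Table I, the optimal threshold dispersion of a $32\times32$ chip lies between 10.5 and 12 MHz. The lower end passes the 10 MHz level that Ref. [4] uses as its fabrication benchmark. The upper end shows that allocation alone cannot deliver 10% yield at the 14 MHz precision measured in Ref. [2].

The guarantees apply to the stated model, in which errors are independent and both $\sigma$ and $\alpha$ are constant across the band. These assumptions are most demanding for the 3.07 GHz bowl, whose range would also complicate readout and control. Designs II–IV and the hexagon design are more modest in this respect. Unlike a periodic tiling, all of our designs need a band that grows with the side of the chip, and we claim no improvement for bands narrower than that of Design IV.

The optimal threshold at a prescribed bandwidth remains open. Nonperiodic profiles may also help with the more detailed collision tables of Ref. [5], since the argument of Lemma 2 requires only independent errors and collision events that each depend on a few qubits.
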